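\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\scon}{\leftrightarrow}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\Pred}{\mathit{Pred}}
\newcommand{\vol}{\mathit{vol}}

\begin{document}

\title{\bf Simpler $2$-Fault-Tolerant Strong Connectivity Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider oracles that decide whether two vertices of a digraph remain
strongly connected after two other vertices fail. For a digraph with $n$
vertices and $m$ edges, Georgiadis, Kosinas, and Tsokaktsis obtained size
$O(nh)$ and query time $O(h)$ from any decomposition tree of height $h$. By
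refining the tree they also obtained size $O(mn/\Delta)$ and query time
$O(m/\Delta+\Delta)$ for every $1\le\Delta\le m$, and hence size $O(n\sqrt m)$
and query time $O(\sqrt m)$. We give short proofs of both results, with the same
deterministic worst-case bounds. The second result turns out to need no tree.
It suffices to store one label per vertex and single-source reachability
oracles for fewer than $4m/\Delta$ vertices, all found by a single greedy rule.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the fault-tolerant model, a graph is preprocessed once, and each query names
a few vertices that are unavailable for that query only. One of the first
things to ask about a directed graph (digraph) in this model is whether two
given vertices can still reach each other.

\begin{definition}[$2$-FT-SC oracle]
Let $G=(V,E)$ be a digraph. A \emph{failure set} is a set of at most two
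vertices. A \emph{$2$-fault-tolerant strong connectivity ($2$-FT-SC) oracle}
for $G$ receives a failure set $F$ and vertices $x,y\in V\setminus F$, and
reports whether $x$ and $y$ lie in the same strongly connected component (SCC)
of $G-F$.
\end{definition}

Searching $G-F$ answers a query in linear time. At the other extreme,
$O(n^2)$ space gives constant query time, by keeping a fault-tolerant
reachability oracle~\cite{Cho16} for every source. Georgiadis, Kosinas, and
Tsokaktsis~\cite{GKT23} proved a trade-off between space and time. The purpose
of this note is to prove their results more simply.

\subsection{Related work}

\paragraph*{Fault-tolerant data structures.}
For one failure, Georgiadis, Italiano, and Parotsidis~\cite{GIP20} answer strong
connectivity queries in constant time with $O(n)$ space. For two failures,
Choudhary~\cite{Cho16} achieves these bounds for reachability from a fixed
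source. The oracles of~\cite{GKT23} use both structures as black boxes.
Recently, Anand, Saranurak, and Wang~\cite{ASW26} gave a randomized oracle with
$n^{1+o(1)}$ space and $n^{o(1)}$ query time for any constant number of edge
failures. It answers a different query, namely whether the whole graph remains
strongly connected. We know of no earlier proof of the theorems below other
than the one in~\cite{GKT23}.

\paragraph*{Sparse preservers.}
Hoppenworth, Saranurak, and Wang~\cite{HSW25} showed that, for fixed $k$, every
digraph has a spanning subgraph with $O(n\log n)$ edges that has the same SCCs
after any $k$ edge failures. Lee and Fan~\cite{LF26} showed that this is tight
for $k\ge2$. Such a subgraph saves space, but does not by itself give sublinear
query time.

\subsection{Our contribution}

We reprove the two theorems of~\cite{GKT23}. The first concerns the SCC-trees
of \L{}\k{a}cki~\cite{Lac13}, which are defined in Section~\ref{sec:tree}.

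\begin{theorem}[{\cite[Theorem 1.2]{GKT23}}]
\label{thm:tree}
From an $n$-vertex digraph and an SCC-tree of it of height $h$, one can build in
polynomial time a $2$-FT-SC oracle with size $O(nh)$ and query time $O(h)$.
\end{theorem}

The second applies even when every SCC-tree is tall.

\begin{theorem}[{\cite[Theorem 1.5]{GKT23}}]
\label{thm:general}
From a digraph with $n$ vertices and $m$ edges and an integer
$1\le\Delta\le m$, one can build in polynomial time a $2$-FT-SC oracle with size
$O(mn/\Delta)$ and query time $O(m/\Delta+\Delta)$.
\end{theorem}

Taking $\Delta=\lceil\sqrt m\,\rceil$ balances the two terms.

\begin{corollary}
\label{cor:general}
A $2$-FT-SC oracle with size $O(n\sqrt m)$ and query time $O(\sqrt m)$ can be
built in polynomial time.
\end{corollary}

All algorithms are deterministic, and size is measured in words. The queries of
Theorem~\ref{thm:general} read the adjacency lists of the input graph, and the
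size bound counts what is stored besides those lists. The proof in~\cite{GKT23}
needs the same convention: for $\Delta=m$, its oracle just searches the graph.
The convention is immaterial when $\Delta\le n$, and in particular in
Corollary~\ref{cor:general}, because the lists then fit within the bound.

\paragraph*{What is simpler.}
In~\cite{GKT23}, Theorem~\ref{thm:general} is built on top of
Theorem~\ref{thm:tree}. A partial SCC-tree is grown by a rule with five cases.
The rule uses the notion of a $\Delta$-good graph, which constrains the large
SCC left by each separation pair and the vertices outside it. One lemma handles
queries in such graphs, and a further case analysis bounds the height of the
tree.

Our proof of Theorem~\ref{thm:general} is independent of
Theorem~\ref{thm:tree}. We cut a vertex set into \emph{two large parts},
instead of into its SCCs, and we do not ask that the parts be strongly
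connected. This bounds the \emph{total} number of cuts by $O(m/\Delta)$. We can
therefore afford reachability oracles on the whole graph for every vertex used
in a cut, and forget the order in which the cuts were made. The tree, the large
SCCs and the case distinctions all disappear. Moreover, neither of our proofs
uses the single-failure oracle of~\cite{GIP20}, so Choudhary's oracle is the
only black box left.

\paragraph*{What is borrowed.}
Three ideas come from~\cite{GKT23}: placing Choudhary's oracle at selected
vertices, stopping searches after $\Delta$ edges, and cutting at a failure set
on which such searches are inconclusive. Oracles on the whole graph, placed at
random ``seeds'', appear there as a heuristic with no guarantee
\cite[Section 5]{GKT23}, and we adopt that term. Splitting until no cut of a
given kind remains is the usual way to obtain expander decompositions
(see~\cite{BPS20} for digraphs), and property~(b) of
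Lemma~\ref{lem:partition} is a variant of unbreakability (see~\cite{HSW25}).
Section~\ref{sec:tree} keeps the tree of~\cite{GKT23} and simplifies the query.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $G=(V,E)$ is a simple digraph with $n$ vertices and $m$ edges,
given by lists of outgoing and incoming edges. For $U\subseteq V$, we write
$G[U]$ for the induced subgraph. In a digraph $H$, let $\Succ_H(v)$ be the set
of vertices that $v$ reaches, and $\Pred_H(v)$ the set of vertices that reach
$v$. Both contain $v$. We write $x\scon y$ if $x$ and $y$ reach each other or,
equivalently, if some closed walk contains both.

\paragraph*{Auxiliary data structure.}
We rely on the following result.

\begin{theorem}[Choudhary~\cite{Cho16}]
\label{thm:choudhary}
For a digraph $H$ and a vertex $s$, one can compute in polynomial time a data
structure of size $O(|V(H)|)$ that, given vertices $v,f_1,f_2$, decides in
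$O(1)$ time whether $s$ reaches $v$ in $H-\{f_1,f_2\}$.
\end{theorem}

Smaller failure sets are handled by adding two dummy vertices that can fail
instead. We say that $s$ \emph{links} $x$ and $y$ in $H-F$ if $s\notin F$ and
$x\scon s\scon y$ in $H-F$. The \emph{link oracle} of $(H,s)$ consists of the
structure of Theorem~\ref{thm:choudhary} for $H$ and for the reverse of $H$.
It has size $O(|V(H)|)$, and four calls decide in $O(1)$ time whether $s$ links
$x$ and $y$ in $H-F$.

\section{Decomposition tree}
\label{sec:tree}

An \emph{SCC-tree} of a strongly connected digraph $H$ has some vertex $t$ of
$H$ as its root, and below $t$ it has an SCC-tree of each SCC of $H-t$. For a
general digraph $G$ we take one tree per SCC. The height $h$ is the largest
number of vertices on a path from a root to a leaf. Let $G_t$ be the subgraph
of $G$ induced by the descendants of $t$, where every vertex counts as its own
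descendant and ancestor. For each $t$ we store the link oracle of $(G_t,t)$.

\paragraph*{Answering a query.}
Return \textsc{true} if and only if some common ancestor $t$ of $x$ and $y$
links them in $G_t-F$.

\begin{lemma}
\label{lem:tree}
The answer is \textsc{true} exactly when $x\scon y$ in $G-F$.
\end{lemma}

\begin{proof}
A positive answer is correct because $G_t-F$ is a subgraph of $G-F$.
Conversely, let $W$ be a closed walk through $x$ and $y$ in $G-F$. It lies in an
SCC of $G$, so there is a deepest vertex $t$ such that $G_t$ contains $W$. If
$W$ avoided $t$, it would lie in an SCC of $G_t-t$, that is, in $G_{t'}$ for a
child $t'$ of $t$. Hence $W$ visits $t$, and $t$ links $x$ and $y$ in $G_t-F$.
\end{proof}

\paragraph*{Space and running time.}
A vertex belongs to at most $h$ of the graphs $G_t$, so the link oracles have
total size $O(nh)$. Each vertex $v$ also keeps an array, indexed by depth, with
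its ancestors $t$ and its index in each $G_t$. These arrays take $O(nh)$ space.
They list the common ancestors of $x$ and $y$, and for each such $t$ they give
the indices of $x$, $y$ and $F\cap V(G_t)$ in constant time. A query thus takes
$O(h)$ time, and Theorem~\ref{thm:tree} follows.

\section{Data structure for general graphs}
\label{sec:general}

The plan is to divide $V$ into classes within which reachability can be decided
by short searches, and to intercept all closed walks between classes with a few
seeds. For $X\subseteq V$, let $\vol(X)$ be the sum of the in-degrees and
out-degrees, in $G$, of the vertices of $X$. Thus $\vol(V)=2m$. Call $X$
\emph{light} if $\vol(X)\le\Delta$, and \emph{heavy} otherwise.

\begin{lemma}
\label{lem:partition}
In polynomial time one can find a partition of $V$ into classes, and a set
$S\subseteq V$ of fewer than $4m/\Delta$ seeds, such that:
\begin{enumerate}
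\item[(a)] every closed walk of $G$ that avoids $S$ stays in one class;
\item[(b)] for every class $U$, failure set $F$ and vertices
$u,v\in U\setminus F$, if $u$ does not reach $v$ in $H=G[U]-F$, then
$\Succ_H(u)$ or $\Pred_H(v)$ is light.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the single class $V$ and with $S=\emptyset$, so that (a) holds. As
long as some $U,F,u,v$ violate (b), apply the following rule:
\[
\text{split $U$ into $A=\Succ_H(u)$ and $U\setminus A$, and add the vertices of
$F$ to $S$.}
\]
Every edge from $A$ to $U\setminus A$ ends in $F$. So a closed walk in $G[U]$
that meets both new classes visits a seed, and (a) is preserved.

Both new classes are heavy. Indeed, $\Succ_H(u)$ and $\Pred_H(v)$ are heavy by
assumption, and they are disjoint because $u$ does not reach $v$. Thus, from the
first split on, all classes are heavy, so there are fewer than $2m/\Delta$ of
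them. Each split adds one class and at most two seeds. Hence the process stops
after fewer than $2m/\Delta$ splits, with (b) satisfied and $|S|<4m/\Delta$. A
violation is found by trying all $O(n^4)$ choices of $F,u,v$.
\end{proof}

The oracle stores the class of every vertex and, for every seed $s$, the link
oracle of $(G,s)$.

\paragraph*{Answering a query.}
Given $x$, $y$ and $F$, we proceed as follows.
\begin{enumerate}
\item If some seed links $x$ and $y$ in $G-F$, return \textsc{true}.
\item If $x$ and $y$ are in different classes, return \textsc{false}.
\item Let $U$ be their class and $H=G[U]-F$. From each of $x$ and $y$, run a
forward and a backward breadth-first search in $H$. Each search uses the
adjacency lists of $G$, skips entries outside $U\setminus F$, and is abandoned
if it needs to read more than $\Delta$ entries (skipped ones included). Return
\textsc{false} if some search runs to completion and misses $x$ or $y$.
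Otherwise return \textsc{true}.
\end{enumerate}

\begin{lemma}
\label{lem:general}
The answer is \textsc{true} exactly when $x\scon y$ in $G-F$.
\end{lemma}

\begin{proof}
Suppose that some closed walk of $G-F$ contains $x$ and $y$. If it visits a
seed, Step~1 returns \textsc{true}. Otherwise it stays in one class, by (a).
Then $x\scon y$ in $H$, so every completed search visits both vertices, and the
answer is again \textsc{true}.

Suppose instead that $u$ does not reach $v$ in $G-F$, where
$\{u,v\}=\{x,y\}$. Then no seed links $x$ and $y$. If Step~2 does not return
\textsc{false}, then $\Succ_H(u)$ or $\Pred_H(v)$ is light, by (b). So the
forward search from $u$ or the backward search from $v$ completes within
$\Delta$ entries. The former misses $v$ and the latter misses $u$, so Step~3
returns \textsc{false}.
\end{proof}

\paragraph*{Space and running time.}
The oracle has size $O(n+n|S|)$, which is $O(mn/\Delta)$ since $\Delta\le m$.
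Step~1 takes $O(m/\Delta)$ time. Each search reads at most $\Delta$ entries and
visits at most $\Delta+1$ vertices. It marks them in a preallocated array of
length $n$ and unmarks them afterwards, so Step~3 takes $O(\Delta)$ time.
Theorem~\ref{thm:general} follows.

\section{Concluding remarks}

The number of failures plays almost no role in Lemma~\ref{lem:partition}. For
any fixed number $k$ of failures, the same proof gives fewer than $2km/\Delta$
seeds. Both theorems would therefore extend to $k$ failures, given a
$k$-failure version of Theorem~\ref{thm:choudhary}. We have made no attempt to
optimize the preprocessing, which looks for violations of (b) by brute force.
It would be useful to compute the classes and the seeds faster.

\end{document}
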